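# A short proof of the linear pencil description of distinguished varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharyya, Kumar and Sau described the distinguished varieties of the bidisc as joint spectra of two linear matrix pencils. We give a short, self-contained proof of their full theorem. The maximum principle in the disc produces a measure on the torus, the required unitary is a change of orthonormal basis, and a degree count identifies the variety. The proof uses no Riemann surfaces, bounded point evaluations, operator models or sums of squares formulas. It also gives matrices of the optimal size.

## 1. Introduction

### The theorem

Let $\mathbb D$, $\mathbb T$ and $\mathbb E$ be the sets $|z|<1$, $|z|=1$ and $|z|>1$ in $\mathbb C$, and put
$$\mathcal R=\mathbb D^2\cup\mathbb T^2\cup\mathbb E^2 .$$
Write $Z(\xi)\subset\mathbb C^2$ for the zero set of $\xi\in\mathbb C[z,w]$. As in [BKS], a *distinguished variety* is a set $\mathcal W=Z(\xi)$ such that
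$$\mathcal W\cap\mathbb D^2\neq\emptyset,\qquad \mathcal W\cap\partial(\mathbb D^2)=\mathcal W\cap\mathbb T^2 .$$
A variety is *symmetric* if its part with $zw\ne0$ is invariant under $(z,w)\mapsto(1/\bar z,1/\bar w)$. The numerical radius of a matrix is $\nu(A)=\max_{\|h\|=1}|\langle Ah,h\rangle|$.

A *pair* $(P,U)$ consists of an orthogonal projection $P$ and a unitary $U$ on a nonzero finite-dimensional Hilbert space. Put $Q=I-P$ and
$$\Phi(t)=(Q+tP)U,\qquad \Psi(t)=U^*(P+tQ).$$
Then $\Phi(t)\Psi(t)=\Psi(t)\Phi(t)=tI$. Let $\sigma(t)$ be the joint spectrum of these commuting matrices, that is, their set of joint eigenvalues. Define
$$\mathcal W_{P,U}=\{(z,w)\in\mathbb C^2:(z,w)\in\sigma(zw)\}.$$

The following is the main theorem of [BKS] (Theorem 3.2 in the arXiv version).

**Theorem.**

**(a)** For every pair, $\mathcal W_{P,U}$ is a symmetric algebraic variety, and $\mathcal W_{P,U}=\bigcup_{t\in\mathbb C}\sigma(t)$.

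**(b)** For every pair, the following are equivalent:

- (i) $\mathcal W_{P,U}$ is a distinguished variety;
- (ii) $\nu(\Phi(t))<1$ and $\nu(\Psi(t))<1$ for all $t\in\mathbb D$;
- (iii) $\mathcal W_{P,U}\subset\mathcal R$.

**(c)** For every distinguished variety $\mathcal W$ there is a pair with $\mathcal W\cap\mathbb D^2=\mathcal W_{P,U}\cap\mathbb D^2$.

**(d)** For any pair as in (c), $\mathcal W=\mathcal W_{P,U}$ if and only if both sets are contained in $\mathcal R$.

### Previous proofs

The main difficulty is (c). By [BKS, §4], it is equivalent to the determinantal representation theorem of Agler and McCarthy [AM, Theorem 1.12]. I know of two routes to it.

*The function-theoretic route.* Agler and McCarthy construct a measure $\mu$ on $\mathcal W\cap\mathbb T^2$ such that every point of $\mathcal W\cap\mathbb D^2$ is a bounded point evaluation for $H^2(\mu)$, and the evaluation kernels span a dense subspace [AM, Lemmas 1.1 and 1.2]. This uses desingularization, harmonic measure on a Riemann surface, and a density result of Ahern and Sarason. It makes the coordinate multipliers pure isometries, to which a model theorem or a kernel expansion is applied.

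The proof in [BKS] takes this route with the Berger–Coburn–Lebow model [BCL], and it uses results of Knese for (d). Later work on other domains, such as [P] and the 2026 paper [GMPP], relies on the same measure lemma.

*The sums of squares route.* Knese [K1] gave the most elementary proof I know of the Agler–McCarthy theorem, with matrices of optimal size. He first proves by Schwarz reflection that the components meeting $\mathbb D^2$ lie in $\mathcal R$. He then shows that their defining polynomial is symmetric, and uses derivatives to build a polynomial without zeros in $\mathbb D^2$.

To this polynomial he applies the Cole–Wermer sums of squares theorem [CW], which is equivalent to Andô's inequality, and he finishes with a lurking isometry argument. The sums of squares theorem can also be obtained from the matrix Fejér–Riesz theorem by Kummert's method [K2].

### What is new

The theorem is known, and the contribution is the proof. The main observation is that neither the Agler–McCarthy measure lemma nor the sums of squares theorem is needed. For an irreducible curve, **any** probability measure on its torus part that annihilates the polynomial multiples of $z$ will do. Such a measure exists by the one-variable maximum principle.

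We never evaluate an element of $H^2(\mu)$ inside the bidisc, and we never prove that an isometry is pure. We only show that a determinant vanishes almost everywhere for the measure. Irreducibility and a degree count do the rest. The same determinant defines $\mathcal W_{P,U}$ in all of $\mathbb C^2$, which shortens (a) and (d).

Several elementary ingredients have earlier sources, and all are proved below.

- The determinant is that of [K1, Theorem 2.1] in different notation. The equality of zero sets in Lemma 1, restricted to $\mathbb D^2$, is essentially in [BKS, §4].
- The contour integral in Lemma 2 is classical and is used in [K1, Proposition 4.1].
- The dimension bound in Proposition 3 is from [AKM, §1], where degrees are also compared for pure isometries through their functional model. That paper also relates such isometries to the polynomial convexity of $Z(p)\cap\mathbb T^2$.
- Decomposition (2) underlies [BCL]. Relation (3) appears in [AM, §2], where it is derived from purity and reproducing kernels.

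Apart from linear algebra and basic Hilbert space geometry, we use only the residue theorem, the maximum principle in the disc, the Hahn–Banach and Riesz representation theorems, and the following weak form of Bézout's theorem [F, §1.6].

> **(B)** If $p,q\in\mathbb C[z,w]$ have infinitely many common zeros and $p$ is irreducible, then $p$ divides $q$.

## 2. One determinant

For a pair $(P,U)$ define
$$\Delta(z,w)=\det\big[(Q+wP)U-(P+zQ)\big].$$
A vector $h$ is in the kernel of the matrix in brackets exactly when
$$QUh=zQh\qquad\text{and}\qquad wPUh=Ph. \tag{1}$$

**Lemma 1.** We have $\mathcal W_{P,U}=Z(\Delta)$. The polynomial $\Delta$ is nonzero, with $\deg_z\Delta\le\operatorname{rank}Q$ and $\deg_w\Delta\le\operatorname{rank}P$.

*Proof.* Suppose that $\Phi(zw)h=zh$ and $\Psi(zw)h=wh$. Applying $Q$ to the first equation and $PU$ to the second gives (1). Conversely, (1) gives
$$\Phi(zw)h=QUh+zwPUh=zQh+zPh=zh,$$
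$$U\Psi(zw)h=Ph+zwQh=wPUh+wQUh=wUh .$$
Hence $\mathcal W_{P,U}=Z(\Delta)$.

At $(z,w)=(0,2)$, equations (1) give $Uh=\frac12Ph$, so $h=0$ by comparing norms. Thus $\Delta(0,2)\ne0$.

In a basis that diagonalizes $P$, the matrix in brackets has $\operatorname{rank}Q$ rows that are affine in $z$ alone and $\operatorname{rank}P$ rows that are affine in $w$ alone. This gives the degree bounds. ∎

## 3. The construction

**Lemma 2.** Let $Z(p)$ be a distinguished variety and let $K=Z(p)\cap\mathbb T^2$. There is a probability measure $\mu$ on $K$ such that
$$\int zf\,d\mu=0\qquad\text{for all } f\in\mathbb C[z,w].$$

*Proof.* The polynomial $p$ has no zeros on $\mathbb D\times\mathbb T$. So for each polynomial $f$ the function
$$T_f(z)=\frac1{2\pi i}\int_{|w|=1}f(z,w)\,\frac{\partial_wp(z,w)}{p(z,w)}\,dw=\sum_{w\in\mathbb D:\ p(z,w)=0}f(z,w)$$
is holomorphic on $\mathbb D$. Here roots are counted with multiplicity. Their number $T_1(z)$ is continuous and integer-valued, so it is a constant $k$. Since $Z(p)$ meets $\mathbb D^2$, we have $k\ge1$.

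As $|z|\to1$, the points $(z,w)$ in the sum can accumulate only on $Z(p)\cap\partial(\mathbb D^2)=K$. In particular $K\ne\emptyset$, and the maximum principle gives
$$|T_f(0)|\le\limsup_{|z|\to1}|T_f(z)|\le k\max_K|f| .$$
Thus $f|_K\mapsto T_f(0)/k$ is a well-defined linear functional of norm one that sends $1$ to $1$. By the Hahn–Banach and Riesz theorems, it is integration against a measure $\mu$ on $K$ with $\|\mu\|=\mu(K)=1$. Such a measure is a probability measure. Finally, $T_{zf}(z)=zT_f(z)$ vanishes at $0$. ∎

**Proposition 3.** If $p$ is irreducible and $Z(p)$ is a distinguished variety, then there is a pair with $\Delta=cp$ for a constant $c\ne0$.

*Proof.* Let $n=\deg_zp$ and $m=\deg_wp$. Take $\mu$ from Lemma 2, and let $H$ be the closure of the polynomials in $L^2(\mu)$. Multiplication by $z$ and multiplication by $w$ are isometries of $H$, and $p=0$ in $H$. Put
$$M=H\ominus zH,\qquad N=H\ominus wH .$$
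Lemma 2 says that the unit vector $1$ belongs to $M$.

*Step 1: $\dim M\le m$ and $\dim N\le n$.* The polynomial $p(0,w)$ is nonzero because $p(0,1)\neq0$. Given a polynomial $f$, division of $f(0,w)$ by $p(0,w)$ gives polynomials $g,q,r$ with
$$f=zg+qp+r(w),\qquad \deg r<m .$$
A vector of $M$ that is orthogonal to $1,w,\dots,w^{m-1}$ is therefore orthogonal to every polynomial, and so is zero. Hence $\dim M\le m$. Exchanging the variables gives $\dim N\le n$.

*Step 2: the unitary.* Substituting each of $H=M\oplus zH$ and $H=N\oplus wH$ into the other gives
$$M\oplus zN=H\ominus zwH=wM\oplus N. \tag{2}$$
Let $a$ and $b$ be columns of functions that list orthonormal bases of $M$ and $N$, with $a_1=1$. By (2), the columns $\binom{wa}{b}$ and $\binom{a}{zb}$ list two orthonormal bases of the same finite-dimensional space. So there is a constant unitary matrix $U$ with
$$U\binom{wa}{b}=\binom{a}{zb}\qquad\mu\text{-almost everywhere.} \tag{3}$$
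Let $P$ be the projection onto the first $\dim M$ coordinates. Then $\operatorname{rank}P\le m$ and $\operatorname{rank}Q\le n$.

*Step 3: the degree count.* At a point of $K$ where (3) holds, the numerical vector $h=\binom{wa}{b}$ satisfies
$$QUh=\binom{0}{zb}=zQh,\qquad wPUh=\binom{wa}{0}=Ph .$$
These are equations (1), and $h\ne0$ because its first entry is $w\in\mathbb T$. Hence $\Delta=0$ at $\mu$-almost every point of $K$.

By Lemma 2, the functions $1,z,z^2,\dots$ are orthonormal in $L^2(\mu)$, so $\mu$ is not carried by a finite set. Thus $p$ and $\Delta$ have infinitely many common zeros, and $p$ divides $\Delta$ by (B). By Lemma 1, $\Delta$ is nonzero with $\deg_z\Delta\le n$ and $\deg_w\Delta\le m$. Therefore $\Delta/p$ is a nonzero constant. ∎

## 4. Proof of the theorem

**(a)** By Lemma 1, $\mathcal W_{P,U}=Z(\Delta)$ is an algebraic variety. Since $\Phi(t)\Psi(t)=tI$, every $(z,w)\in\sigma(t)$ satisfies $zw=t$. This gives $\mathcal W_{P,U}=\bigcup_t\sigma(t)$.

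For $zw\ne0$, the matrices $A=(Q+wP)U$ and $B=P+zQ$ are invertible. Replacing $(z,w)$ by $(1/\bar z,1/\bar w)$ replaces them by $(A^{-1})^*$ and $(B^{-1})^*$. Symmetry follows, because
$$A^{-1}-B^{-1}=A^{-1}(B-A)B^{-1}$$
is singular exactly when $A-B$ is.

**(b)** We use two facts about matrices.

First, a contraction $A$ has $\nu(A)<1$ if and only if all its eigenvalues lie in $\mathbb D$. Indeed, by the equality case of the Cauchy–Schwarz inequality, a unit vector $h$ has $|\langle Ah,h\rangle|=1$ exactly when it is an eigenvector with unimodular eigenvalue.

Second, every eigenvalue of one of two commuting matrices is the corresponding coordinate of a joint eigenvalue, because the other matrix has an eigenvector in that eigenspace. In particular $\sigma(t)\neq\emptyset$.

The matrices $\Phi(t)$ and $\Psi(t)$ are contractions for $|t|\le1$ and are unitary for $|t|=1$. By the two facts, (ii) is equivalent to
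$$\sigma(t)\subset\mathbb D^2\quad\text{for all } t\in\mathbb D. \tag{ii$'$}$$

(i)⇒(ii′). For $|t|<1$, a point $(z,w)$ of $\sigma(t)$ lies in $\mathcal W_{P,U}\cap\overline{\mathbb D}{}^2$. It is not in $\mathbb T^2$, since $zw=t$. By (i), it lies in $\mathbb D^2$.

(ii′)⇒(iii). We have $\sigma(t)\subset\mathbb D^2$ for $|t|<1$ and $\sigma(t)\subset\mathbb T^2$ for $|t|=1$. For $|t|>1$, the symmetry maps $\sigma(t)$ into $\sigma(1/\bar t)\subset\mathbb D^2$, so $\sigma(t)\subset\mathbb E^2$.

(iii)⇒(i). The boundary condition holds because $\mathcal R\cap\partial(\mathbb D^2)=\mathbb T^2$. A point of the nonempty set $\sigma(0)$ lies in $\mathcal R$ and has $zw=0$, so it lies in $\mathbb D^2$.

**(c)** Let $\mathcal W=Z(\xi)$, and let $p_1,\dots,p_r$ be the irreducible factors of $\xi$ that have a zero in $\mathbb D^2$. There is at least one, and each $Z(p_j)$ is a distinguished variety. Let $(P,U)$ be the direct sum of the pairs given by Proposition 3. Determinants multiply under direct sums, so Lemma 1 gives
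$$\mathcal W_{P,U}=Z(p_1\cdots p_r).$$
This set agrees with $\mathcal W$ in $\mathbb D^2$.

**(d)** If $\mathcal W=\mathcal W_{P,U}$, then both sets lie in $\mathcal R$ by (b).

Conversely, suppose that $\mathcal W=Z(\xi)$ and $\mathcal W_{P,U}=Z(\Delta)$ lie in $\mathcal R$ and agree in $\mathbb D^2$. Let $q$ be an irreducible factor of either $\xi$ or $\Delta$. Then $q$ depends on $w$, because $\mathcal R$ contains no line $\{z_0\}\times\mathbb C$.

So for all but finitely many $z\in\mathbb D$, the polynomial $q(z,\cdot)$ has a root $w$, and $(z,w)\in\mathcal R$ forces $w\in\mathbb D$. Thus $q$ has infinitely many zeros in $\mathbb D^2$. Both $\xi$ and $\Delta$ vanish at these points, so $q$ divides both by (B). Hence $\xi$ and $\Delta$ have the same irreducible factors, and $Z(\xi)=Z(\Delta)$. ∎

## 5. Remarks

**Optimal size.** Suppose that $Z(p)$ is distinguished and that every irreducible factor of $p$ has a zero in $\mathbb D^2$. Apply Proposition 3 to the factors, with multiplicity, and take the direct sum. This gives $\Delta=cp$ with matrices of size at most $\deg_zp+\deg_wp$. By Lemma 1, no smaller size is possible. This is the determinantal formula of [K1, Theorem 2.1].

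Part (b) then gives $Z(p)\subset\mathcal R$. This containment, proved in [K1, Proposition 4.1], is an input to the arguments of [K1] and [BKS]. Here it is a consequence.

**The Agler–McCarthy form.** Write $U^*=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ with respect to $\operatorname{ran}P\oplus\operatorname{ran}Q$. For $z\in\mathbb D$, a Schur complement gives
$$\Delta(z,w)\det U^*=\det(I-zD)\,\det\big(wI-A-zB(I-zD)^{-1}C\big).$$
The first factor on the right does not vanish. So $Z(\Delta)\cap\mathbb D^2$ is described by the eigenvalues of the rational inner function $A+zB(I-zD)^{-1}C$, as in [AM, Theorem 1.12].

**An example.** For the curve $z^3=w^2$, put $(z,w)=(s^2,s^3)$ and take normalized arc length in $s\in\mathbb T$ as the measure. Then $H$ is the closed span of $1,s^2,s^3,s^4,\dots$, and we may take $a=(1,s^3)^{\mathsf T}$ and $b=(1,s^2,s^4)^{\mathsf T}$. The matrix $U$ in (3) is the permutation matrix taking $(s^3,s^6,1,s^2,s^4)^{\mathsf T}$ to $(1,s^3,s^2,s^4,s^6)^{\mathsf T}$.

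## References

[AKM] J. Agler, G. Knese and J. E. McCarthy, *Algebraic pairs of isometries*, J. Operator Theory 67 (2012), 215–236; arXiv:0904.3130.

[AM] J. Agler and J. E. McCarthy, *Distinguished varieties*, Acta Math. 194 (2005), 133–153; arXiv:math/0504084.

[BCL] C. A. Berger, L. A. Coburn and A. Lebow, *Representation and index theory for C\*-algebras generated by commuting isometries*, J. Funct. Anal. 27 (1978), 51–99.

[BKS] T. Bhattacharyya, P. Kumar and H. Sau, *Distinguished varieties through the Berger–Coburn–Lebow theorem*, Anal. PDE 15 (2022), 477–506; arXiv:2001.01410.

[CW] B. J. Cole and J. Wermer, *Ando's theorem and sums of squares*, Indiana Univ. Math. J. 48 (1999), 767–791.

[F] W. Fulton, *Algebraic Curves*, W. A. Benjamin, 1969.

[GMPP] A. Gupta, S. Mandal, A. Pal and B. Paul, *Dilation and functional models for pure $\Theta_n$-contractions and the von Neumann inequality on distinguished varieties in $\Theta_n$*, arXiv:2608.13366.

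[K1] G. Knese, *Polynomials defining distinguished varieties*, Trans. Amer. Math. Soc. 362 (2010), 5635–5655; arXiv:0909.1818.

[K2] G. Knese, *Kummert's approach to realization on the bidisk*, arXiv:1907.13191.

[P] S. Pal, *Distinguished varieties in the polydisc and dilation of commuting contractions*, arXiv:2205.00540.
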